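\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\inj}{inj}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\dgCat}{\mathsf{dgCat}}
\newcommand{\ptdco}{\mathsf{ptdCoa}}
\newcommand{\ground}{\mathbf{k}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Holstein and Lazarev that the bar and cobar constructions form a Quillen equivalence between dg categories and pointed curved coalgebras. We treat a pointed curved coalgebra as a semi-free dg category with a space of generators on which the differential is at most quadratic. Colimits and cofibrations can then be read off from the generators, and the acyclicity condition behind the model structure follows from a single induction. No cylinder object, monoidal structure on coalgebras or properness theorem is needed.
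\end{abstract}
\title{Categorical Koszul duality via quadratic presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Koszul duality compares the homotopy theories of algebras and coalgebras through bar and cobar constructions. Following Quillen's work on rational homotopy theory, it was formulated as a Quillen equivalence by Hinich for dg Lie algebras \cite{Hinich} and by Lef\`evre-Hasegawa for augmented dg algebras \cite{Lefevre}. Positselski removed the augmentation by allowing the coalgebras to be curved \cite{Pos11}.

Holstein and Lazarev extended this theory to dg categories \cite{HL}. Write $\ptdco^*$ for the category of pointed curved coalgebras with a final object $*$ adjoined. Write $\zero$ for the dg category with one object and only the zero morphism, and $\dgCat'$ for the full subcategory of small dg categories consisting of $\zero$ and those in which every identity is nonzero. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem A and Theorem 3.40]{HL}.

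\begin{theoremA}
Over any field, $\dgCat'$ inherits the Dwyer-Kan model structure. The category $\ptdco^*$ has a combinatorial model structure in which the cofibrations are the injections and the weak equivalences are the maps whose cobar construction is a quasi-equivalence. The cobar and bar constructions form a Quillen equivalence
\[\Omega:\ptdco^*\rightleftarrows\dgCat':\Ba.\]
\end{theoremA}

The central difficulty is acyclicity: a map with the right lifting property against injections must be a weak equivalence. In \cite{HL} this is deduced from a cylinder object, obtained by tensoring with the bar construction of an isomorphism. That this is a cylinder follows from a result of the sequel \cite{HL2}, namely that $\Omega$ is monoidal up to quasi-equivalence; a second possible cylinder is also sketched. The proof in \cite{HL} further uses an uncurving functor, explicit limits and colimits of pseudocompact algebras, left properness of $\dgCat$, accessibility of the class of quasi-equivalences, and a spectral sequence for the counit.

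We use none of these. Our starting point is that a coalgebra $C$ carries the same information as the dg category $\Omega C$ together with the span $V$ of its identities and generators. Injections are then built by attaching cells along cycles that are at most quadratic in $V$. If $p$ lifts against such cells, it has a section $s$, and we construct a homotopy from the identity to $sp$ one generator at a time. The obstruction at each step is again at most quadratic, so the lifting property removes it. This is Proposition \ref{prop:acyclic}, the main step of the paper. The algebra needed for the adjunction reduces to the two identities of Lemma \ref{lem:identities}.

Several ingredients are known. The equivalence between the axioms of a curved coalgebra and the equation $d^2=0$ in its cobar construction belongs to Positselski's theory \cite{Pos93,Pos11} and is pointed out in \cite[Remark 3.20]{HL}. Our homotopy is a many-object form of the derivation homotopies of Baues and Lemaire \cite{BL}, and comparing $sp$ with the identity is Quillen's classical strategy. The filtration of the counit is the usual one, cf.\ \cite[Section 6.10]{Pos11}, and the countability argument in Proposition \ref{prop:model} is of the kind introduced by Bousfield \cite{Bousfield}. What we add is the use of the pairs $(\Omega C,V)$ for the whole construction, and the direct proof of acyclicity that they allow. The only substantial results we quote are Tabuada's model structure and Smith's recognition theorem. No result of \cite{HL} or \cite{HL2} is used.

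Our model structure is the one generated in the proof of \cite[Proposition 3.33]{HL}. The statement of that proposition makes two further assertions, that $0\to *$ is a cofibration and that the structure is left proper. Both fail because of the formal object $*$; Remark \ref{rem:final} gives the reasons and the correct statements.

\subsection{Outline of the paper}
In Section \ref{sect:presentations} we identify pointed curved coalgebras with quadratic presentations and deduce local presentability. In Section \ref{sect:main} we construct the adjunction, describe the cofibrations, prove acyclicity and obtain Theorem A.

\subsection{Notation and conventions}
We fix a field $\ground$ and use cohomological $\mathbb Z$-gradings and the Koszul sign rule. A \emph{quiver} $Q$ on a set $S$ of objects is a family of graded vector spaces $Q(x,y)$, $x,y\in S$. Elements of a quiver are always homogeneous and have a source and a target. We put
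\[(Q\otimes Q')(x,z)=\bigoplus_y Q(x,y)\otimes Q'(y,z).\]
The unit $\ground[S]$ for this product is spanned by loops $1_x$ of degree $0$. A map of quivers \emph{over} $u:S\to S'$ is a family of linear maps $Q(x,y)\to Q'(ux,uy)$. In a category $D$ the composite of $a\in D(x,y)$ and $b\in D(y,z)$ is written $ab$, while functors and linear maps are composed in the usual order. For a subquiver $V\subset D$ we write $VV$ for the span of the composites of two elements of $V$.

A \emph{reflexive quiver} $V$ has chosen elements $1_x\in V(x,x)^0$, possibly zero. The forgetful functor from graded categories to reflexive quivers has a left adjoint $F$. If all $1_x$ are nonzero and $W$ is a complement to their span, then $FV=\bigoplus_{n\ge0}W^{\otimes n}$.

We use the standard properties of the tensor coalgebra $T^+Q=\bigoplus_{n\geq 1}Q^{\otimes n}$ with deconcatenation. Comultiplicative maps $f$ from a conilpotent coalgebra to $T^+Q$ correspond bijectively to their projections to $Q$, and so do coderivations of $T^+Q$. An $(f,f)$-coderivation with values in $T^+Q$ vanishes if its projection to $Q$ does.

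By Tabuada's theorem \cite{Tabuada}, $\dgCat$ has a model structure, the Dwyer-Kan structure, whose weak equivalences are the quasi-equivalences. Its trivial fibrations are the dg functors that are surjective on objects and are surjective quasi-isomorphisms on morphism complexes. Finally, $\Lambda$ denotes the acyclic dg algebra $\ground[t]/(t^2)$ with $|t|=-1$ and $dt=1$.

\section{Coalgebras and presentations}\label{sect:presentations}

\subsection{Pointed curved coalgebras}
We begin by writing the definitions of \cite{HL} in terms of quivers.

\begin{defi}\label{def:coalgebra}
A \emph{pointed curved coalgebra} $C$ is a quiver $\bar C$ on a set $S$ with maps $\Delta:\bar C\to\bar C\otimes\bar C$, $d:\bar C\to\bar C$ and $h:\bar C\to\ground[S]$ of degrees $0$, $1$ and $2$, such that
\begin{align*}
K_3&=(\Delta\otimes1-1\otimes\Delta)\Delta, & K_2&=\Delta d-(d\otimes1+1\otimes d)\Delta,\\
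K_1&=d^2+(h\otimes1-1\otimes h)\Delta, & K_0&=hd
\end{align*}
all vanish and $\Delta$ is conilpotent, i.e.\ every element is killed by some iterate of $\Delta$.

A \emph{morphism} $(f,a):C\to C'$ consists of a map $S\to S'$ and maps $f:\bar C\to\bar C'$ and $a:\bar C\to\ground[S']$ over it, of degrees $0$ and $1$, such that
\begin{align*}
M_2&=(f\otimes f)\Delta-\Delta'f,\\
M_1&=fd-d'f+(f\otimes a-a\otimes f)\Delta,\\
M_0&=h-h'f+ad+(a\otimes a)\Delta
\end{align*}
all vanish. Composition is $(g,b)(f,a)=(gf,bf+a)$. Here maps to $\ground[S]$ are pushed forward along maps of objects when necessary.

Adjoining a final object $*$, with no morphisms to other objects, gives the category $\ptdco^*$. An \emph{injection} is a morphism $(f,a)$ that is injective on $S$ and on $\bar C$, or the identity of $*$.
\end{defi}

\begin{rem}
The coalgebra of \cite[Definitions 2.12--2.14 and 3.25]{HL} is $\ground[S]\oplus\bigoplus_{x,y}\bar C(x,y)$, where the $1_x$ are grouplike and $c\in\bar C(x,y)$ has coproduct $1_x\otimes c+\Delta c+c\otimes1_y$. Conilpotency says that $\ground[S]$ is the coradical, and the projection onto it is the splitting. Conversely, the kernel of a splitting is a $\ground[S]$-bicomodule, which is the same as a quiver on $S$. The equations above are those for curved algebras and curved morphisms, transposed using the Koszul rule. Other conventions for transposing change the structure maps by signs and give isomorphic categories.
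\end{rem}

Note for later use that, if $\Delta$ and $\Delta'$ are coassociative and $M_2=0$, then $(f\otimes a-a\otimes f)\Delta$ is an $(f,f)$-coderivation. Indeed, both sides of the coderivation identity equal $(f\otimes f\otimes a-a\otimes f\otimes f)(\Delta\otimes1)\Delta$. In the same way $(h\otimes1-1\otimes h)\Delta$ is a coderivation.

\subsection{The cobar construction}
Let $(\bar C,\Delta,d,h)$ be data as above, with no axioms imposed for the moment. Let $D$ be a graded category with composition $\mu$ and a derivation $d_D$ of degree $1$. For maps $\xi,\eta:\bar C\to D$ over a given map of objects, put $\xi*\eta=\mu(\xi\otimes\eta)\Delta$. If $\xi$ has degree $1$, put
\[R(\xi)=d_D\xi+\xi d+\xi*\xi+h.\]
We write $\xi^{(n)}:\bar C^{\otimes n}\to D$ for $\xi^{\otimes n}$ followed by composition; $\xi^{(0)}$ is the unit map.

\begin{lem}\label{lem:identities}
If $\xi:\bar C\to D$ satisfies $R(\xi)=0$, then
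\begin{equation}\label{eq:K}
d_D^2\xi=\xi^{(3)}K_3+\xi^{(2)}K_2+\xi K_1+K_0.
\end{equation}
If $\xi:\bar C'\to D$ satisfies $R(\xi)=0$, and $f:\bar C\to\bar C'$, $a:\bar C\to\ground[S']$ are any maps of degrees $0$, $1$ over the same map of objects, then
\begin{equation}\label{eq:M}
R(\xi f+a)=\xi^{(2)}M_2+\xi M_1+M_0.
\end{equation}
\end{lem}
\begin{proof}
Put $\rho=\xi d+\xi*\xi+h=-d_D\xi$. The Leibniz rule gives $d_D^2\xi=\rho d+\rho*\xi-\xi*\rho$, which is
\[\big((\xi*\xi)*\xi-\xi*(\xi*\xi)\big)+\big((\xi*\xi)d+(\xi d)*\xi-\xi*(\xi d)\big)+\big(\xi d^2+h*\xi-\xi*h\big)+hd.\]
These are the four terms of \eqref{eq:K}. For \eqref{eq:M}, expand the left side as
\[d_D\xi f+\xi fd+ad+\xi^{(2)}(f\otimes f)\Delta+\xi(f\otimes a-a\otimes f)\Delta+(a\otimes a)\Delta+h\]
and substitute $d_D\xi=-\xi d'-\xi^{(2)}\Delta'-h'$.
\end{proof}

\begin{defi}
The \emph{cobar construction} $\Omega C$ is the free graded category $\bigoplus_{n\ge0}(\bar C[-1])^{\otimes n}$ with the unique derivation for which the canonical degree $1$ map $\tau:\bar C\to\bar C[-1]$ satisfies $R(\tau)=0$. On morphisms $\Omega$ is defined by $\Omega(f,a)\tau=\tau'f+a$. We set $\Omega(*)=\zero$.
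\end{defi}

By construction, a functor $\phi$ from $\Omega C$ to a dg category commutes with differentials if and only if $R(\phi\tau)=0$. Moreover, the maps $\tau^{(n)}$ are isomorphisms onto the distinct summands of $\Omega C$. So Lemma \ref{lem:identities} shows that the derivation of $\Omega C$ squares to zero \emph{if and only if} all $K_n$ vanish, and that $\Omega(f,a)$ is a dg functor \emph{if and only if} all $M_n$ vanish. In particular we have a functor $\Omega:\ptdco^*\to\dgCat'$.

\subsection{Coalgebras as dg categories}
\begin{defi}
A \emph{(quadratic) presentation} is a pair $(A,V)$, where $A\in\dgCat'$ and $V\subset A$ is a subquiver containing all objects and identities, such that
\begin{enumerate}
\item $A=FV$ as a graded category;
\item $V$ admits an exhaustive filtration $V_0\subset V_1\subset\cdots$ with $V_0$ the span of the identities and $dV_n\subset V_{n-1}V_{n-1}$ for $n\ge1$.
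\end{enumerate}
A morphism $(A,V)\to(A',V')$ is a dg functor $A\to A'$ taking $V$ into $V'$.
\end{defi}

The filtration is not part of the data. Since $V$ contains the identities, we have $V\subset VV$. We call the elements of $VV$ \emph{quadratic}.

\begin{prop}\label{prop:dictionary}
The functor $C\mapsto(\Omega C,\ground[S]\oplus\tau\bar C)$, $*\mapsto(\zero,\zero)$ is an equivalence from $\ptdco^*$ to the category of presentations. A morphism between objects other than $*$ is an injection if and only if it is injective on objects and on $V$.
\end{prop}
\begin{proof}
The presentation $(\zero,\zero)$ is final and maps to no other, so we may disregard $*$.

We first check condition (2). Let $N_n\subset\bar C$ be the kernel of the iterated coproduct $\bar C\to\bar C^{\otimes(n+1)}$, so that $N_0=0$ and $\Delta N_n\subset N_{n-1}\otimes N_{n-1}$. We have $dN_n\subset N_n$ because $K_2=0$, and $d^2N_n\subset N_{n-1}$ because $K_1=0$. Hence
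\[V_{2n}=\ground[S]\oplus\tau N_n,\qquad V_{2n-1}=\ground[S]\oplus\tau\{c\in N_n: dc\in N_{n-1}\}\]
is a filtration as required.

A graded functor $\Omega C\to\Omega C'$ taking $V$ into $V'$ sends $\tau$ to $\tau'f+a$ for a unique pair $(f,a)$. It is a dg functor exactly when all $M_n$ vanish. Thus our functor is fully faithful. The map $V\to V'$ is triangular, with $\ground[S]\to\ground[S']$ and $f$ on the diagonal, which gives the claim about injections.

Given $(A,V)$ with $A\neq\zero$, write $V=\ground[S]\oplus W$ and put $\bar C=W[1]$. Since $dW\subset\ground[S]\oplus W\oplus W^{\otimes2}$, there are unique maps $h,d,\Delta$ with $R(\tau)=0$. All $K_n$ vanish because $A$ is a dg category. The coproduct is conilpotent, since it lowers the filtration $W\cap V_n$ in both factors. Thus $(A,V)$ is the image of $C$.
\end{proof}

From now on we identify $\ptdco^*$ with the category of presentations, so that $\Omega(A,V)=A$.

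\subsection{Colimits}
A presentation $(A,V)$ is \emph{finite}, respectively \emph{countable}, if its set of objects and the total dimension of $V$ are. A \emph{subpresentation} of $(A,V)$ is a presentation $(FU,U)$, where $U\subset V$ is a reflexive subquiver on a subset of the objects and the differential is restricted from $A$.

\begin{lem}\label{lem:finite}
Every presentation is the directed union of its finite subpresentations.
\end{lem}
\begin{proof}
A sum of subpresentations is a subpresentation, as one sees by adding the filtrations. We show by induction on $n$ that each $v\in V_n$ lies in a finite one. This is clear for $n=0$. For $n>0$ the element $dv$ involves finitely many elements of $V_{n-1}$. These lie in a finite subpresentation, to which we adjoin $v$ and its endpoints.
\end{proof}

\begin{prop}\label{prop:presentable}
The category $\ptdco^*$ is locally finitely presentable, and so is complete and cocomplete. Filtered colimits are computed elementwise on $A$ and on $V$.
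\end{prop}
\begin{proof}
Given a diagram $(A^i,V^i)$, let $V$ be the colimit of the reflexive quivers $V^i$; it is spanned by their images. If some $1_x$ vanishes in $V$, then the only cocone has vertex $*$, which is therefore the colimit.

Otherwise let $A$ be the colimit of the $A^i$ in $\dgCat$. Forgetting the differential preserves colimits, since it has the right adjoint $-\otimes\Lambda$. So does $F$, and hence $A=FV$ as a graded category. Filter $V$ by the sums of the images of the $V^i_n$. This makes $(A,V)$ a presentation, and it has the universal property of the colimit.

In a filtered diagram an identity vanishes in $V$ only if it vanishes at some stage, and then the diagram is eventually equal to $*$. So in both cases filtered colimits are computed elementwise. A morphism out of a finite presentation is given by finitely many objects and elements subject to finitely many equations. Finite presentations are therefore finitely presentable, and Lemma \ref{lem:finite} gives the first claim. Locally presentable categories are complete by \cite[Corollary 1.28]{AR}.
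\end{proof}

\section{Koszul duality for categories}\label{sect:main}

\subsection{The bar construction and the adjunction}
Let $D\neq\zero$ be in $\dgCat'$ and choose a decomposition of quivers $D=\ground[\Ob D]\oplus\bar D$. Let $\pi:T^+(\bar D[1])\to\bar D\subset D$ be the degree $1$ projection onto words of length one. Define a coderivation $d$ of $T^+(\bar D[1])$ and a map $h$ to $\ground[\Ob D]$ by
\[\pi d+h=-(d_D\pi+\pi*\pi).\]
That is, $\pi d$ and $h$ are the two components of the right side, and $R(\pi)=0$.

Here $K_3=K_2=0$ by construction, so \eqref{eq:K} reads $\pi K_1+K_0=0$. The two terms lie in different summands of $D$, so both vanish. As $K_1$ is a coderivation, it vanishes too. We have obtained a pointed curved coalgebra.

\begin{defi}
This coalgebra is the \emph{bar construction} $\Ba D$, and $\varepsilon:\Omega\Ba D\to D$ is the dg functor with $\varepsilon\tau=\pi$. We set $\Ba\zero=*$, with $\varepsilon$ the identity.
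\end{defi}

Up to sign conventions this is the bar construction of \cite[Remark 3.15]{HL}.

\begin{prop}\label{prop:adjunction}
The map $\Hom(C,\Ba D)\to\Hom(\Omega C,D)$, $g\mapsto\varepsilon\circ\Omega g$, is a bijection. Thus $\Ba$ is a functor right adjoint to $\Omega$, with counit $\varepsilon$, and does not depend on $\bar D$ up to canonical isomorphism.
\end{prop}
\begin{proof}
If $D=\zero$ both sets are singletons. If $D\ne\zero$ and $C=*$ both are empty. In the remaining case, a dg functor $\Omega C\to D$ is a map of objects together with a degree $1$ map $\xi:\bar C\to D$ over it such that $R(\xi)=0$. Any degree $1$ map $\xi$ can be written uniquely as $\pi f+a$, with $f:\bar C\to T^+(\bar D[1])$ comultiplicative and $a:\bar C\to\ground[\Ob D]$. By \eqref{eq:M} we have $R(\xi)=\pi M_1+M_0$. The terms lie in different summands of $D$, and $M_1$ is an $(f,f)$-coderivation. So $R(\xi)=0$ if and only if $M_1=M_0=0$, that is, if and only if $(f,a)$ is a morphism $C\to\Ba D$.
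\end{proof}

\subsection{Cells and acyclicity}
Let $X=(A,V)$ be a presentation other than $*$, and $z\in VV$ a cycle. We write $X\langle z\rangle$ for the presentation obtained by freely adjoining a generator $v$ with $dv=z$. A morphism $X\langle z\rangle\to(A',V')$ is a morphism $g:X\to(A',V')$ together with an element $w\in V'$ such that $dw=gz$. Hence the pushout of $X\to X\langle z\rangle$ along $g:X\to Y$ is $Y\to Y\langle gz\rangle$ if $Y\ne*$, and is the identity if $Y=*$.

Let $I$ be a set of representatives for the maps $X\to X\langle z\rangle$ with $X$ finite, together with the map $0\to\ground$ from the empty presentation to the one with a single object and no generators. We write $\inj(I)$ for the maps with the right lifting property against $I$, and $\cof(I)$ for the maps with the left lifting property against $\inj(I)$. By the small object argument, $\cof(I)$ consists of the retracts of transfinite composites of pushouts of maps in $I$.

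\begin{lem}\label{lem:cells}
The class $\cof(I)$ is the class of injections.
\end{lem}
\begin{proof}
Pushouts of maps in $I$ are injections, and injections are closed under transfinite composition and retracts. Conversely, consider an injection $(FU,U)\to(A,V)$ with $A\neq\zero$. First adjoin the missing objects, by pushouts of $0\to\ground$. Then, for $n=1,2,\dots$, adjoin in any well-order the elements $v$ of a basis of a complement to $U+V_{n-1}$ in $U+V_n$. Each $dv$ is a quadratic cycle in the part already constructed. It lies in a finite subpresentation of that part by Lemma \ref{lem:finite}, so each step is a pushout of a map in $I$.
\end{proof}

We now come to the main step.

\begin{prop}\label{prop:acyclic}
If $p:(A,V)\to(A',V')$ is in $\inj(I)$, then $p:A\to A'$ is a quasi-equivalence.
\end{prop}
\begin{proof}
We may assume $A\neq\zero$, as otherwise $p$ is the identity. Put $X=(A,V)$. Lifting against the injections $X\to X\langle z\rangle$ gives the following property.
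\begin{itemize}
\item[(L)] If $z\in A(x,y)$ is a quadratic cycle and $w\in V'(px,py)$ satisfies $dw=pz$, then there is $v\in V(x,y)$ with $dv=z$ and $pv=w$.
\end{itemize}
If $A'=\zero$, then $A$ is nonempty by lifting against $0\to\ground$, and every identity of $A$ is a boundary by (L). So $p$ is a quasi-equivalence.

Suppose $A'\neq\zero$. Lifting against the injection $0\to(A',V')$ gives a section $s$ of $p$. Put $q=sp$, so that $qV\subset V$ and $pq=p$. It suffices to show that $q$ induces a functor isomorphic to the identity on the graded category $H^*A$, for then $H^*s$ is quasi-inverse to $H^*p$.

For each object $x$, property (L) with $z=0$ and $w=1_{px}$ gives degree $0$ cycles $u_x\in V(x,qx)$ and $u'_x\in V(qx,x)$ lying over $1_{px}$. The cycles $u_xu'_x-1_x$ and $u'_xu_x-1_{qx}$ are quadratic and killed by $p$, so they are boundaries by (L). Thus $u_x$ is invertible in $H^0A$. It remains to prove that it is natural on cohomology. For $a\in A(x,y)$ put
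\[\delta(a)=au_y-u_xq(a).\]
Then $\delta$ commutes with $d$, and
\begin{equation}\label{eq:delta}
\delta(ab)=\delta(a)q(b)+a\delta(b),\qquad p\delta=0,\qquad \delta V\subset VV.
\end{equation}
We construct maps $\theta:A(x,y)\to A(x,qy)$ of degree $-1$ such that
\begin{equation}\label{eq:theta}
\theta(ab)=\theta(a)q(b)+(-1)^{|a|}a\theta(b),\qquad p\theta=0,\qquad\theta V\subset V,\qquad d\theta+\theta d=\delta.
\end{equation}
The last equation gives the required naturality.

We proceed by induction over the dg subcategories $FV_n\subset A$, starting with $\theta=0$ on $FV_0$. Suppose that $\theta$ is defined on $FV_{n-1}$ and satisfies \eqref{eq:theta} there. Let $v$ run through a basis of a complement to $V_{n-1}$ in $V_n$, and put
\[z=\delta(v)-\theta(dv).\]
This element is quadratic, because $dv\in V_{n-1}V_{n-1}$ and both $\theta$ and $q$ take $V_{n-1}$ into $V$. It is killed by $p$. It is a cycle, because $dz=\delta(dv)-d\theta(dv)=\theta(d^2v)=0$. By (L) with $w=0$ we can choose $\theta(v)\in V$ with $d\theta(v)=z$ and $p\theta(v)=0$.

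Since $FV_n$ is free, the product rule in \eqref{eq:theta} extends $\theta$ uniquely to $FV_n$, and $p\theta=0$ still holds. The maps $d\theta+\theta d$ and $\delta$ both satisfy the product rule in \eqref{eq:delta}. They agree on generators, and hence on $FV_n$. This completes the induction.
\end{proof}

\subsection{Model structure}
We treat dg categories first.

\begin{lem}\label{lem:dgcat}
With the weak equivalences, fibrations and cofibrations of $\dgCat$, the category $\dgCat'$ is a model category.
\end{lem}
\begin{proof}
A dg category with a zero identity maps to no object of $\dgCat'$ except $\zero$. So $\dgCat'$ is reflective in $\dgCat$, the reflection of any dg category outside it being $\zero$. It is therefore complete and cocomplete. The two-out-of-three, retract and lifting axioms pass to any full subcategory.

For the factorizations, the only map out of $\zero$ is the identity. So it is enough to show that if $D\to D'$ is a cofibration in $\dgCat$ and $D$ has nonzero identities, then so does $D'$. The dg category $E=(D\amalg\ground)\otimes\Lambda$ has nonzero identities, and $E\to\zero$ is a trivial fibration. Hence the inclusion $D\to E$ extends to a dg functor $D'\to E$, and no identity of $D'$ can vanish.
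\end{proof}

For coalgebras we use Smith's theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.7]{Beke}}]\label{thm:smith}
Let $I$ be a set and $\mathcal W$ a subcategory of morphisms in a locally presentable category. Assume that
\begin{enumerate}
\item $\mathcal W$ is closed under retracts and has the two-out-of-three property;
\item $\inj(I)\subset\mathcal W$;
\item $\cof(I)\cap\mathcal W$ is closed under pushouts and transfinite composition;
\item there is a set $\mathcal W_0\subset\mathcal W$ such that every commutative square from a map in $I$ to a map in $\mathcal W$ factors, in the category of arrows, through a map in $\mathcal W_0$.
\end{enumerate}
Then there is a cofibrantly generated model structure with cofibrations $\cof(I)$ and weak equivalences $\mathcal W$.
\end{theorem}

\begin{prop}\label{prop:model}
There is a combinatorial model structure on $\ptdco^*$ whose cofibrations are the injections and whose weak equivalences are the maps that $\Omega$ takes to quasi-equivalences. The functor $\Omega:\ptdco^*\to\dgCat'$ is left Quillen.
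\end{prop}
\begin{proof}
By Proposition \ref{prop:presentable} and Lemma \ref{lem:cells} we only need to check the conditions of Theorem \ref{thm:smith}. Condition (1) is clear, and (2) is Proposition \ref{prop:acyclic}.

Adjoining an object to a dg category, or freely adjoining an arrow that bounds a given cycle, has the left lifting property against trivial fibrations. So $\Omega$ takes $I$ to cofibrations. Being a left adjoint, it takes $\cof(I)$ to cofibrations. A map in $\cof(I)$ is therefore in $\mathcal W$ exactly when its image is a trivial cofibration of $\dgCat'$. This gives (3), and also the last claim of the proposition.

For (4), let $\mathcal W_0$ represent the weak equivalences between countable presentations. Consider a square from a map in $I$ to a weak equivalence $g:Z\to Z'$. By Lemma \ref{lem:finite} it factors through finite subpresentations $Z_0\to Z_0'$. Write $H=H^*\Omega$. We choose increasing sequences of countable subpresentations $Z_n\subset Z$ and $Z_n'\subset Z'$, with $gZ_n\subset Z'_n$, such that for all objects $x,y$ of $Z_n$:
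\begin{itemize}
\item a class in $HZ_n(x,y)$ that vanishes in $HZ'_n$ vanishes in $HZ_{n+1}$;
\item the image in $HZ'_{n+1}$ of a class in $HZ'_n(gx,gy)$ comes from $HZ_{n+1}(x,y)$;
\item every object of $Z'_n$ is isomorphic in $H^0\Omega Z'_{n+1}$ to an object of $gZ_{n+1}$.
\end{itemize}
These conditions hold with $Z,Z'$ in place of $Z_{n+1},Z'_{n+1}$. The first two need only be checked on bases, so all three are witnessed by countably many objects and morphisms. By Lemma \ref{lem:finite} these lie in countable subpresentations, so the choice is possible. The map $\bigcup Z_n\to\bigcup Z'_n$ is then a weak equivalence between countable presentations, and the square factors through it.
\end{proof}

\begin{rem}\label{rem:final}
By Lemma \ref{lem:cells}, our cofibrations are generated by the injections of finite-dimensional coalgebras, as in the proof of \cite[Proposition 3.33]{HL}. The map $0\to*$, which is also listed in the statement of that proposition, cannot be a cofibration if $\Omega$ is to be left Quillen. Indeed, the trivial fibration $\Lambda\to\zero$ has no section, so $\zero$ is not cofibrant in $\dgCat'$.

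Left properness also fails at $*$. Let $C$ be the presentation with one object and one generator $t$, where $dt=1$. Then $C\to*$ is a weak equivalence. Its pushout along the injection $C\to C\amalg\ground$ is $C\amalg\ground\to*$, which is not one.

Away from $*$ both assertions have correct counterparts. Every object other than $*$ is cofibrant. Consequently a pushout along a cofibration of a weak equivalence between such objects is a weak equivalence, by \cite[Proposition 13.1.2]{Hirschhorn}.
\end{rem}

\subsection{Quillen equivalence}
\begin{lem}\label{lem:counit}
For every $D\in\dgCat'$ the counit $\varepsilon:\Omega\Ba D\to D$ is a quasi-equivalence.
\end{lem}
\begin{proof}
We may assume $D\ne\zero$. The counit is the identity on objects. The morphisms of $\Omega\Ba D$ are spanned by the identities and the products of blocks
\[[a_1|\cdots|a_i]\,[a_{i+1}|\cdots|a_j]\cdots[a_k|\cdots|a_n],\qquad a_l\in\bar D,\]
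where a block is the image under $\tau$ of a word in $T^+(\bar D[1])$. The identities and the products with at most $n$ letters span a subcomplex $G_n$. The counit maps $G_1=\ground[\Ob D]\oplus[\bar D]$ isomorphically onto $D$. It thus suffices to show that $G_n/G_{n-1}$ is acyclic for $n\ge2$.

On this quotient, each term of the differential either changes one letter or cuts one block in two. Write $G_n/G_{n-1}=P\oplus Q$, where $P$ is spanned by the products whose first block has one letter and $Q$ by the remaining ones. Then $P$ is a subcomplex. The component $Q\to P$ of the differential cuts off the first letter, up to sign, and is bijective because $n\geq2$. So $G_n/G_{n-1}$ is the cone of an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A]
The model structures are given by Lemma \ref{lem:dgcat} and Proposition \ref{prop:model}, and $\Omega\dashv\Ba$ is a Quillen adjunction by Propositions \ref{prop:adjunction} and \ref{prop:model}. The adjunct of a map $g:C\to\Ba D$ is $\varepsilon\circ\Omega g$. By Lemma \ref{lem:counit} it is a quasi-equivalence if and only if $\Omega g$ is, that is, if and only if $g$ is a weak equivalence. Hence the adjunction is a Quillen equivalence.
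\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.
\bibitem{BL} H.~J.~Baues and J.-M.~Lemaire, \emph{Minimal models in homotopy theory}, Math. Ann. 225 (1977), 219--242.
\bibitem{Beke} T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 447--475.
\bibitem{Bousfield} A.~K.~Bousfield, \emph{The localization of spaces with respect to homology}, Topology 14 (1975), 133--150.
\bibitem{Hinich} V.~Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001), 209--250.
\bibitem{Hirschhorn} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, American Mathematical Society, 2003.
\bibitem{HL} J.~Holstein and A.~Lazarev, \emph{Categorical Koszul duality}, Adv. Math. 409 (2022), 108644. Statement numbers refer to the revised version of arXiv:2006.01705.
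\bibitem{HL2} J.~Holstein and A.~Lazarev, \emph{Enriched Koszul duality for dg categories}, Doc. Math. 30 (2025), 755--786.
\bibitem{Lefevre} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003, arXiv:math/0310337.
\bibitem{Pos93} L.~Positselski, \emph{Nonhomogeneous quadratic duality and curvature}, Funct. Anal. Appl. 27 (1993), 197--204.
\bibitem{Pos11} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), no.~996.
\bibitem{Tabuada} G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris 340 (2005), 15--19.
\end{thebibliography}
\end{document}
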